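\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{itheorem}{Informal Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Spectral Gap of Affine Invariant Ensemble Langevin]{Near-Optimal Spectral Gap of Affine Invariant Ensemble Langevin for All Log-Concave Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Affine invariant ensemble Langevin dynamics precondition $N$ particles in $\R^d$ by their empirical covariance. Tan and Chen proved geometric ergodicity for potentials that are strongly convex outside a ball, and left open how the rate depends on $N$ and $d$. We determine the rate up to a polylogarithmic factor. For every log-concave target and every $N\ge d+2$, the spectral gap lies between $c\,\varepsilon/\log^{24}(e/\varepsilon)$ and $K\varepsilon$, where $\varepsilon=(N-d-1)/N$ and $c,K$ are universal. Thus $2d+2$ particles give a rate independent of the dimension and of the target, and such a rate requires $N-d$ to be proportional to $N$. No smoothness or strong convexity is needed for these bounds. They extend to bounded perturbations of log-concave targets, which include the potentials treated earlier. For Gaussian targets and $N\ge d+3$ we remove the logarithm.
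\end{abstract}

\maketitle

\section{Introduction}
Consider the problem of sampling from a density $\pi\propto e^{-f}$ on $\R^d$. The overdamped Langevin diffusion relaxes slowly when $\pi$ is much wider in some directions than in others. Preconditioning by the covariance of $\pi$ corrects this, but that covariance is usually unknown.

Ensemble methods estimate it while sampling. For $X=(x_1,\dots,x_N)\in\R^{N\times d}$, put
\[
\bar x=\frac1N\sum_i x_i,\qquad C(X)=\frac1N\sum_i(x_i-\bar x)(x_i-\bar x)^\top .
\]
The \emph{affine invariant ensemble Langevin dynamics} of \cite{GNR} are
\begin{equation}\label{eq:aldi}
dx_i=\Big[-C\nabla f(x_i)+\frac{d+1}{N}(x_i-\bar x)\Big]dt+\sqrt{2C}\,dW_i,\qquad i=1,\dots,N,
\end{equation}
with independent Brownian motions $W_i$. They evolve in $\mathrm M=\{\det C>0\}$ and are reversible for $\Pi_*=\pi^{\otimes N}$. Their Dirichlet form and spectral gap are
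\begin{equation}\label{eq:gap}
\mathcal E(u)=\int\sum_i\nabla_iu^\top C\,\nabla_iu\,d\Pi_*,\qquad
\lambda_N=\inf_u\frac{\mathcal E(u)}{\Var_{\Pi_*}(u)} .
\end{equation}
The infimum is over $u\in\mathcal C^1_b$ (bounded, with bounded continuous gradient) of positive variance. This definition requires no regularity of $f$, and $\lambda_N$ is unchanged by invertible affine maps of $\pi$.

The difficulty in bounding $\lambda_N$ is that $C$ can be nearly singular. Tan and Chen \cite{TC} controlled this with a Lyapunov function and proved $\lambda_N>0$ for $N\ge d+2$ and potentials that are strongly convex outside a ball. Their argument passes through a compact subset of $\mathrm M$ and gives no value for the rate; they raise its dependence on $N$ and $d$ in their discussion. This paper finds that dependence, up to logarithms, for a larger class of targets.

\subsection{Main results}
The rate is governed by the number of particles beyond the $d+1$ that are needed to span $\R^d$. Throughout,
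\[
m=N-d-1\ge1,\qquad \Lambda=\log(eN/m).
\]

\begin{itheorem}
For every log-concave target and every $N\ge d+2$, we have $\lambda_N\ge c\,m/(N\Lambda^{24})$ with a universal $c>0$. If $\pi$ is within a factor $\kappa$ of a log-concave density, the same holds with $c$ depending only on $\kappa$.
\end{itheorem}

The precise statement is Theorem~\ref{thm:lower}, proved in Sections~\ref{ssec:large}--\ref{ssec:finish}. It gives a universal rate for $N\ge2d+2$, and a rate $1/d$ up to logarithms for the smallest admissible ensemble $N=d+2$. The next result shows that no target in this class does much better.

\begin{itheorem}
Under the same hypothesis, $\lambda_N\le Km/N$. For Gaussian targets and $N\ge d+3$, the gap has exactly the order $m/N$.
\end{itheorem}

See Section~\ref{ssec:upperstatement} for details. The two bounds match up to constants whenever $N\ge(1+\delta)(d+1)$ with $\delta>0$ fixed. When $m/N\to0$, we do not know whether the logarithm can be removed for all targets.

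\subsection{Related work}
Affine invariant ensemble sampling is due to Goodman and Weare \cite{GW}. Covariance preconditioned Langevin systems appear in \cite{LMW,GHLS}, and the correction term in \eqref{eq:aldi} in \cite{NR,GNR}. Ergodicity was proved in \cite{GNR}. Geometric ergodicity was proved in \cite{TC}, which is the work closest to ours.

Explicit rates are known for the mean-field limit \cite{GHLS,RS,EF,TC2}. In particular, Tan and Chen \cite{TC2} show that its asymptotic rate is controlled by the Poincar\'e or log-Sobolev constant of the whitened target. Such rates reach finite ensembles through propagation of chaos \cite{Vaes,TC2}, with an error that does not vanish in time. The comparison in \cite{TC2} is uniform in time for Gaussian targets and initial laws, with constants depending on $d$. These results do not give a spectral gap at fixed $N$.

We use two tools from convex geometry: the localization lemma \cite{LS,FG} and the recent proof of the Kannan--Lov\'asz--Simonovits (KLS) conjecture \cite{BKL,BK}. Several other ideas are adapted from earlier work. The shifted resolvents in Corollary~\ref{cor:collapse} and Lemma~\ref{lem:resolvent} follow the barrier method of \cite{BSS,SV}. Leverage identities are used to study inverse sample covariances in \cite{Mou}. Treating a bad region separately from the bulk is the scheme of \cite{BBCG}, and the comparison of ensemble sizes in Section~\ref{ssec:finish} resembles the induction in \cite{CCL}.

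\subsection{Notation}
We write $\E$, $\PP$ and $\|\cdot\|_2$ for expectation, probability and the $L^2$ norm under $\Pi_*$. A subscript, as in $\E_I$, $\PP_I$ or $\Var_j$, means that only those particles are integrated. For a matrix $M\succeq0$, we abbreviate $M+zI$ to $M+z$, write $M^+$ for the pseudoinverse, and let $t_p(M)$ be the sum of the eigenvalues after removing the $p-1$ largest. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. Constants $c,K>0$ may change between lines and depend only on the number $\kappa$ below.

Section~\ref{sec:gap} states the bounds, and Section~\ref{sec:ineq} states the two inequalities behind them. Section~\ref{sec:proofs} contains the main proofs. Quoted results and auxiliary proofs are in the appendix.

\section{The spectral gap: lower and upper bounds}\label{sec:gap}
We start from the known result.

\begin{proposition}[\cite{TC}]\label{prop:TC}
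Suppose that $f\in\mathcal C^2$ has bounded Hessian and that $\nabla^2f\succeq\mu I$ outside a compact set, with $\mu>0$. For $N\ge d+2$, the dynamics \eqref{eq:aldi} are geometrically ergodic and $\lambda_N>0$.
\end{proposition}

We work under a weaker hypothesis.

\begin{assumption}\label{ass}
There are a log-concave probability density $\pi_0$ on $\R^d$ and $\kappa\ge1$ such that $\kappa^{-1}\pi_0\le\pi\le\kappa\pi_0$.
\end{assumption}

This allows exponential tails, nonsmooth potentials and uniform measures on convex bodies. It also covers Proposition~\ref{prop:TC} and its superquadratic variant in \cite{TC}. Indeed, if $\nabla^2f\succeq-LI$ on the ball of radius $R$ and $\nabla^2f\succeq\mu I$ outside it, one may take $\log\kappa=\frac12LR^2(1+L/\mu)$; see Appendix~\ref{app:dyn}.

\subsection{The smallest eigenvalue is insufficient}
As motivation, take a standard Gaussian target. The least eigenvalue of $C$ is typically of order $(m/N)^2$. Replacing $C$ by this eigenvalue in \eqref{eq:gap} therefore cannot give the rate $m/N$. It ignores that the slow directions depend on all the particles and change as they move. Our proof exploits this by averaging the inverse covariance over part of the ensemble before taking its norm.

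\subsection{Lower bound}
\begin{theorem}\label{thm:lower}
Under Assumption~\ref{ass}, for all $d\ge1$ and $N\ge d+2$,
\[
\lambda_N\ge c\,\frac{m}{N\Lambda^{24}} .
\]
If $m\ge K\Lambda^4$, the exponent $24$ can be replaced by $4$.
\end{theorem}

\begin{corollary}\label{cor:dyn}
Suppose also that $f\in\mathcal C^2(\R^d)$. Then \eqref{eq:aldi} does not explode in $\mathrm M$, and its semigroup satisfies, for $g\in L^2(\Pi_*)$,
\[
\|P^tg-\Pi_*g\|_2\le e^{-\lambda_Nt}\|g\|_2,\qquad
|P^tg(X)-\Pi_*g|\le B(X)e^{-\lambda_Nt}\|g\|_2 .
\]
The second bound holds for all $X\in\mathrm M$ and $t\ge1$, with $B$ finite. In particular, the dynamics are geometrically ergodic at the rate of Theorem~\ref{thm:lower}.
\end{corollary}

The corollary is proved in Appendix~\ref{app:dyn}.

\subsection{Upper bound}\label{ssec:upperstatement}
\begin{theorem}\label{thm:upper}
Under Assumption~\ref{ass}, for all $N\ge d+2$, we have $\lambda_N\le\min(1,Km/N)$.
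\end{theorem}

\begin{proposition}\label{prop:gauss}
If $\pi$ is Gaussian and $N\ge d+3$, then $\lambda_N\ge(m-1)/(3N)$.
\end{proposition}

The proofs are in Section~\ref{ssec:upper} and Appendix~\ref{app:gauss}.

\section{Collapse and averaging: two functional inequalities}\label{sec:ineq}
By affine invariance, assume from now on that $\pi$ has mean zero and identity covariance. Then $\operatorname{Cov}(\pi_0)\preceq\kappa I$, so the KLS theorem (Appendix~\ref{app:quoted}) and Assumption~\ref{ass} give
\begin{equation}\label{eq:PI}
\Var_\pi(g)\le C_P\int|\nabla g|^2d\pi,\qquad C_P\le K .
\end{equation}
Let $n=d+1$ and $\xi_i=(1,x_i)\in\R^n$, so that $\E\,\xi_i\xi_i^\top=I$. Almost surely any $n$ of the $\xi_i$ are linearly independent. Define
\[
A=\sum_i\xi_i\xi_i^\top,\qquad A_j=A-\xi_j\xi_j^\top,\qquad T=\Tr A^{-1},\qquad T_j=\Tr A_j^{-1}.
\]
For an $n\times n$ matrix $M\succ0$ and $g\in\R^d$, put $|g|_M^2=\min_{t\in\R}(t,g)^\top M(t,g)$. This norm increases with $M$, and by Cauchy--Schwarz
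\begin{equation}\label{eq:CS}
(w\cdot g)^2\le(\bar w^\top M^{-1}\bar w)\,|g|_M^2,\qquad w\in\R^d,\quad\bar w=(0,w).
\end{equation}
Since $|g|_A^2=Ng^\top Cg$, we set
\[
\Gamma_j(u)=|\nabla_ju|_A^2,\qquad\Gamma(u)=\sum_j\Gamma_j(u),\qquad\D(u)=\E\,\Gamma(u)=N\mathcal E(u).
\]

We use three matrix facts repeatedly. First, if $A-s\succ0$, then
\begin{equation}\label{eq:sum}
\sum_j\big(1-\xi_j^\top(A-s)^{-1}\xi_j\big)=m-s\Tr(A-s)^{-1}.
\end{equation}
The $j$th term is positive exactly when $A_j-s\succ0$, and it then equals $(1+\xi_j^\top(A_j-s)^{-1}\xi_j)^{-1}$. Second, if $0\preceq B\preceq B'$, the difference $B'-B$ has rank at most $l$, and $z>0$, then
\begin{equation}\label{eq:rank}
\Tr(B+z)^{-1}\le\Tr(B'+z)^{-1}+l/z .
\end{equation}
Third, if $\Phi$ has the symmetric derivative $M$ at $A$, then $\nabla_j\Phi(A)$ consists of the last $d$ coordinates of $2M\xi_j$. Hence
\begin{equation}\label{eq:Gamma}
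\Gamma(\Phi(A))\le4\|A^{1/2}MA^{1/2}\|_F^2 .
\end{equation}
In particular, $\Gamma(\log T)\le4$ and $\Gamma(\log\lambda_{\min}(A))\le4$ almost everywhere.

The next two lemmas are proved in Appendix~\ref{app:small}.

\begin{lemma}\label{lem:small}
For deterministic $M\succeq0$, $r>0$ and $p\in\{1,2,3\}$,
\[
\PP(\xi_1^\top M\xi_1\le r^2)\le Kr^p\big(t_1(M)\cdots t_p(M)\big)^{-1/2}.
\]
\end{lemma}

\begin{lemma}\label{lem:fresh}
Let $B\succeq0$ be deterministic, and suppose that the projection $P$ onto its kernel has rank at most $3$. With probability at least $1/2$,
\[
\Big(B+\sum_{j=1}^3\xi_j\xi_j^\top\Big)^{-1}\preceq2B^++K(1+\Tr B^+)P .
\]
\end{lemma}

\subsection{A Hardy inequality near covariance collapse}
Our replacement for a Lyapunov function is an estimate for one particle. It holds for every position of the other particles and involves no derivative of $f$. In this subsection $u\in\mathcal C_b^1$.

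\begin{lemma}\label{lem:one}
Fix all particles except $x_j$, with $A_j\succ0$. Let $r\ge1$, and let $E,F\subset\R^d$ be Borel sets with $E\subset\{x_j:1+\xi_j^\top A_j^{-1}\xi_j\le r^2\}$ and $\pi(F)\ge1/2$. Then
\[
\E_j[u^2\one_E]\le Kr^2\,\E_j\Gamma_j(u)+K\pi(E)\,\E_j[u^2\one_F].
\]
\end{lemma}

Summing over particles gives the following.

\begin{proposition}\label{prop:hardy}
Let $\alpha\in(0,1)$ and $\tau>0$. For $j$ in some set of indices, let $M_j\succeq A_j^{-1}$ be a random matrix that does not depend on $x_j$, and put $W=\sum_j(1+\xi_j^\top M_j\xi_j)^{-1}$. Then
\[
\E[u^2\one_{\{W\ge\alpha m\}}]\le K_\alpha\Big(\frac\Lambda m\D(u)+\eta\|u\|_2^2\Big),
\]
with $K_\alpha$ depending only on $\alpha$ and $\kappa$, in each of these cases:
\begin{enumerate}
\item[(a)] $\Tr M_j\ge\tau$ for all $j$, and $\eta=\Lambda\,(N/(m\tau))^{1/2}$;
\item[(b)] $t_3(M_j)\ge\tau$ for all $j$, and $\eta=(N/(m\tau))^{3/2}$.
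\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:collapse}
For $\tau>0$, let $\G_\tau=\{T\le\tau,\ \lambda_{\min}(A)\ge m/(2\tau)\}$. Then
\[
\E[u^2\one_{\G_\tau^c}]\le\frac{K\Lambda}m\D(u)+K\Lambda\sqrt{\frac N{m\tau}}\,\|u\|_2^2 .
\]
\end{corollary}

\subsection{Averaging away from collapse}
Away from collapse, averaging over $k$ particles gains almost a factor $k$ in the passage from the trace to the operator norm. In the next two statements, $q\ge1$ is an integer, $\tau\ge1$ and $z=q/\tau$.

\begin{lemma}\label{lem:resolvent}
Let $B\succeq0$ be deterministic, $k\ge0$, and $G=(B+\sum_{i\le k}\xi_i\xi_i^\top+z)^{-1}$. Then
\[
\E\big[G\,\one_{\{\Tr G\le\tau\}}\big]\preceq\frac{K\tau\log(e+k/q)}{k+q}\,I .
\]
\end{lemma}

\begin{proposition}\label{prop:bulk}
Let $N\ge1$ be arbitrary. If $v$ is bounded, Lipschitz and zero outside $\{\Tr(A+z)^{-1}\le\tau\}$, then
\[
\Var(v)\le\frac{K\tau}{N}\log^2\Big(e+\frac Nq\Big)\sum_j\E|\nabla_jv|^2_{A+z}.
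\]
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:one}}
Write $h=\xi_j^\top A_j^{-1}\xi_j$. Let $\nu$ be a log-concave probability measure, and let $\phi,\psi:\R^d\to[0,1]$ satisfy $\int\phi\,d\nu\le\theta\int\psi\,d\nu$, with $\phi=0$ outside $\{1+h\le r^2\}$. We prove that, for a universal $K_0$,
\begin{equation}\label{eq:needle}
\int\phi u^2d\nu\le K_0(1+\theta)r^2\int\Gamma_j(u)\,d\nu+2\theta\int\psi u^2d\nu .
\end{equation}
The lemma follows with $\nu=\pi_0$, $\phi=\one_E$, $\psi=\one_F$ and $\theta=2\kappa^2\pi(E)$.

By approximation, assume that $\phi,\psi$ are continuous and $\nu$ has compact support. Apply the localization lemma (Appendix~\ref{app:quoted}) to $\theta\psi-\phi$ and the difference of the two sides of \eqref{eq:needle}. It then suffices to treat $\nu$ carried by a segment, since point masses are trivial. We may also assume $\int\phi\,d\nu>0$.

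Parametrize the line as $x_0+tw$, where $x_0$ minimizes $h$ on it and $\bar w^\top A_j^{-1}\bar w=1$. Then $\bar w^\top A_j^{-1}\xi_j=t$ and $1+h=a^2+t^2$, with $a\le r$. The Sherman--Morrison formula gives $\bar w^\top A^{-1}\bar w=a^2/(a^2+t^2)$. By \eqref{eq:CS},
\[
r^2\Gamma_j(u)\ge(r^2+t^2)(\partial_tu)^2 .
\]
Use $t/r$ as the new variable, and let $p$ be the density of $\nu$ in it. Now $\phi$ vanishes outside $[-1,1]$, and $\mathcal I:=\int(1+t^2)(u')^2p\le r^2\int\Gamma_j(u)\,d\nu$. By Cauchy--Schwarz,
\begin{equation}\label{eq:twopoint}
u(s)^2\le2u(t)^2+2\,\mathcal I\,R(s,t),\qquad R(s,t)=\Big|\int_s^t\frac{dy}{(1+y^2)p(y)}\Big| .
\end{equation}

We claim that for $s\in[-1,1]$ interior to the support of $p$,
\begin{equation}\label{eq:resist}
\int\psi(t)p(t)R(s,t)\,dt\le K_1\Big(\frac1{p(s)}\int\psi p+1\Big)
\end{equation}
with $K_1$ universal. By symmetry consider $t>s$, and let $b=\sup\{y:p(y)\ge p(s)/e\}$. The range $y<b$ contributes at most $4e/p(s)$ to $R(s,t)$. For $b<y<t$, log-concavity gives $p(t)\le p(y)e^{-(t-y)/(b-s)}$. So this range contributes at most
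\[
(b-s)\int_b^\infty\frac{dy}{1+y^2}\le(b+1)\int_b^\infty\frac{dy}{1+y^2}\le8
\]
to the left side of \eqref{eq:resist}, which proves the claim.

Multiply \eqref{eq:twopoint} by $\phi(s)p(s)\psi(t)p(t)$ and integrate. Since $\int\phi(s)\,ds\le2$,
\[
\int\phi u^2p\int\psi p\le2\int\phi p\int\psi u^2p+2K_1\mathcal I\Big(2\int\psi p+\int\phi p\Big).
\]
Dividing by $\int\psi p$ gives \eqref{eq:needle}.\qed

\subsection{Proof of Proposition \ref{prop:hardy} and Corollary \ref{cor:collapse}}
Let $E_{j,r}=\{1+\xi_j^\top M_j\xi_j\le r^2\}$. The terms of $W$ smaller than $\alpha m/(2N)$ sum to at most $\alpha m/2$. Hence
\[
\frac{\alpha m}2\one_{\{W\ge\alpha m\}}\le4\sum_r\sum_jr^{-2}\one_{E_{j,r}},
\]
where $r$ runs over $1,2,4,\dots$ with $r^2\le8N/(\alpha m)$. There are at most $K_\alpha\Lambda$ such values. Since $M_j\succeq A_j^{-1}$, Lemma~\ref{lem:one} applies to $E_{j,r}$. For any events $F_j$ with $\PP_j(F_j)\ge1/2$, it gives
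\begin{equation}\label{eq:hardy0}
m\,\E[u^2\one_{\{W\ge\alpha m\}}]\le K_\alpha\Lambda\D(u)+K_\alpha\E\Big[u^2\sum_r\sum_jr^{-2}\,\PP_j(E_{j,r})\one_{F_j}\Big].
\end{equation}

\textbf{Case (b).} Take $F_j$ to be the whole space. Lemma~\ref{lem:small} gives $\PP_j(E_{j,r})\le Kr^3\tau^{-3/2}$. The double sum is then at most $K_\alpha N(N/m)^{1/2}\tau^{-3/2}=K_\alpha m\eta$.

\textbf{Case (a).} Let $\beta_j$ be the least of $1,2,4,\dots$ that is at least $t_2(M_j)$. Lemma~\ref{lem:small}, with $p=1$ if $\beta_j=1$ and $p=2$ otherwise, gives $r^{-2}\PP_j(E_{j,r})\le K(\tau\beta_j)^{-1/2}$. Also
\[
\Tr(A_j+\beta_j^{-1})^{-1}\le\beta_j+t_2(A_j^{-1})\le2\beta_j .
\]
By Markov's inequality we may take $F_j=\{\xi_j^\top(A_j+\beta_j^{-1})^{-1}\xi_j\le4\beta_j\}$.

Fix a configuration and a value $\beta$ taken by some $\beta_j$. Then $\Tr(A+\beta^{-1})^{-1}\le2\beta$. So the terms of \eqref{eq:sum} with $s=-1/\beta$, which are all positive, sum to at most $m+2\le3m$. Each $j$ for which $\beta_j=\beta$ and $F_j$ occurs contributes at least $1/(5\beta)$. There are thus at most $15\beta m$ such indices, and
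\[
\sum_j\beta_j^{-1/2}\one_{F_j}\le\sum_{\beta=1,2,4,\dots}\beta^{-1/2}\min(N,15\beta m)\le K\sqrt{Nm}.
\]
The double sum in \eqref{eq:hardy0} is again at most $K_\alpha m\eta$. This proves the proposition.

\textbf{The corollary.} For $B\succ0$, let $s(B)$ be the least $s\in[0,\lambda_{\min}(B))$ with $\Tr(B-s)^{-1}\ge\tau$. Put $M_j=(A_j-s(A_j))^{-1}$, which satisfies (a). On $\G_\tau^c$, the number $s=s(A)$ obeys $s\Tr(A-s)^{-1}\le m/2$: either $s=0$, or the trace equals $\tau$ and $s<m/(2\tau)$. So the positive terms of \eqref{eq:sum} sum to at least $m/2$. For each such term, $A_j-s\succ0$ and $s(A_j)\le s$, whence $M_j\preceq(A_j-s)^{-1}$. Therefore $W\ge m/2$ on $\G_\tau^c$.\qed

\subsection{Proof of Lemma \ref{lem:resolvent} and Proposition \ref{prop:bulk}}

\subsubsection{A matrix supermartingale}
Let $\xi$ be a copy of $\xi_1$ and let $H\succeq0$. By \eqref{eq:PI}, $\Var(\xi^\top H\xi)\le K_0\|H\|_F^2$ with $K_0=4C_P$. Apply this to $H$ and to $\theta\theta^\top$, where $\theta$ is a unit vector, to get
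\[
\E\big[(\theta\cdot\xi)^2(1+\xi^\top H\xi)\big]\le1+\Tr H+K_0\|H\|_F .
\]
Since $\E(\theta\cdot\xi)^2=1$, Cauchy--Schwarz yields
\begin{equation}\label{eq:gain}
\E\,\frac{\xi\xi^\top}{1+\xi^\top H\xi}\succeq\frac{I}{1+\Tr H+K_0\|H\|_F}.
\end{equation}

Define deterministic sequences by $z_0=z$ and
\[
q_l=l+2\tau z_{l-1},\qquad\delta_l=\frac{z_{l-1}}{q_l+K_0\sqrt{q_l}},\qquad z_l=z_{l-1}+\delta_l .
\]
Let $B_l=B+\sum_{i\le k-l}\xi_i\xi_i^\top$, $G_l=(B_l+z_l)^{-1}$ and $H_l=(B_l+z_{l-1})^{-1}$, so that $G_0=G$. The event
\[
\Omega_l=\{1+\Tr H_l\le q_l/z_{l-1}\}
\]
depends only on $\xi_1,\dots,\xi_{k-l}$. It contains $\{\Tr G\le\tau\}$, by \eqref{eq:rank} and $\tau\ge1$.

On $\Omega_l$ we have $\|H_l\|_F^2\le\Tr H_l/z_{l-1}\le q_l/z_{l-1}^2$. So for $H=H_l$ the right side of \eqref{eq:gain} is at least $\delta_lI$. By the Sherman--Morrison formula, on $\Omega_l$,
\[
\E_{k-l+1}G_{l-1}\preceq H_l-\delta_lH_l^2\preceq(H_l^{-1}+\delta_l)^{-1}=G_l .
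\]
Apply this for $l=1,\dots,k$ in turn, dropping $\one_{\Omega_l}$ after the $l$th step. This gives
\[
\E[G\one_{\{\Tr G\le\tau\}}]\preceq\E[G_0\one_{\Omega_1\cap\dots\cap\Omega_k}]\preceq G_k\preceq I/z_k .
\]

\subsubsection{Solving the recursion}
Put $y_l=\tau z_l\ge1$ and $p=l+q$. For $l\ge1$ we have $1+q_l+K_0\sqrt{q_l}\le p+\Delta$, where $\Delta=K(y_{l-1}+\sqrt p)$. Therefore
\[
\frac p{y_l}\le\frac p{y_{l-1}}\Big(1-\frac1{p+\Delta}\Big)\le\frac{p-1}{y_{l-1}}+\frac{\Delta}{p\,y_{l-1}} .
\]
The numbers $\rho_l=(l+q)/y_l$ thus satisfy $\rho_0=1$ and $\rho_l\le(1+Kp^{-3/2})\rho_{l-1}+K/p$. Since $\sum p^{-3/2}$ converges, $\rho_k\le K\log(e+k/q)$. As $1/z_k=\tau\rho_k/(k+q)$, Lemma~\ref{lem:resolvent} follows.\qed

\subsubsection{Revealing the particles}
Order the particles, and let $I_j$ be the set of those after $j$. The martingale decomposition of the variance and \eqref{eq:PI} give
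\[
\Var(v)=\sum_j\E\Var_j(\E_{I_j}v)\le C_P\sum_j\E\,|\E_{I_j}\nabla_jv|^2 .
\]
Fix the particles outside $I_j$, let $k=|I_j|$, and let $w$ be a unit vector. Put $G=(A+z)^{-1}$. By \eqref{eq:CS} and Lemma~\ref{lem:resolvent},
\begin{align*}
(w\cdot\E_{I_j}\nabla_jv)^2&\le\E_{I_j}[\bar w^\top G\bar w\,\one_{\{\Tr G\le\tau\}}]\;\E_{I_j}|\nabla_jv|_{A+z}^2\\
&\le\frac{K\tau\log(e+k/q)}{k+q}\,\E_{I_j}|\nabla_jv|_{A+z}^2 .
\end{align*}
Average over the $N$ cyclic shifts of the ordering. For each $j$, the number $k$ then runs once through $0,\dots,N-1$. Summing over $k$ proves Proposition~\ref{prop:bulk}.\qed

\subsection{Proof of Theorem \ref{thm:lower}: many spare particles}\label{ssec:large}
Here and in the next subsection, $u\in\mathcal C_b^1$ has mean zero and $\varphi(t)=\min(1,(2-t)_+)$. Let $L\ge1$ be a constant chosen below, assume $m\ge L\Lambda^4$, and set
\[
\tau=\frac{L\Lambda^2N}m,\qquad\chi=\varphi\Big(\frac T\tau\Big)\,\varphi\Big(\frac m{2\tau\lambda_{\min}(A)}\Big).
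\]
Then $\chi=1$ on $\G_\tau$, and $\chi=0$ outside $\G_{2\tau}$. By \eqref{eq:Gamma}, $\Gamma(\chi)\le K\one_{\G_\tau^c}$ almost everywhere, and $\chi$ is Lipschitz by \eqref{eq:CS}.

Apply Proposition~\ref{prop:bulk} to $\chi u$, with parameters $2\tau$ and $q=m$. On $\G_{2\tau}$ we have $A+z\preceq3A$, so
\[
\|u\|_2^2\le2\Var(\chi u)+2\E[u^2\one_{\G_\tau^c}]
\le\frac{KL\Lambda^4}m\big(\D(u)+\E[u^2\one_{\G_\tau^c}]\big)+2\E[u^2\one_{\G_\tau^c}] .
\]
Using $m\ge L\Lambda^4$ and Corollary~\ref{cor:collapse},
\[
\|u\|_2^2\le\frac{KL\Lambda^4}m\D(u)+KL^{-1/2}\|u\|_2^2,
\]
with $K$ independent of $L$. Take $L$ large enough to absorb the last term. We obtain
\begin{equation}\label{eq:large}
N\lambda_N\ge cm/\Lambda^4\qquad\text{whenever }m\ge K\Lambda^4 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:lower}: one spare particle}\label{ssec:mone}
For small $m$, the term produced by the gradient of $\chi$ can no longer be absorbed. We instead average over three particles before cutting off. Throughout this subsection $N=d+2$, so $m=1$ and $\Lambda=\log(eN)$. We prove
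\begin{equation}\label{eq:mone}
\|u\|_2^2\le K\Lambda^{20}\,\D(u).
\end{equation}

\subsubsection{Resampling one particle}
We first show that for each $i$ and $\sigma>0$,
\begin{equation}\label{eq:Ti}
\E[u^2\one_{\{T_i\ge\sigma\}}]\le K\Lambda\D(u)+K\Lambda\sqrt{N/\sigma}\,\|u\|_2^2 .
\end{equation}
Corollary~\ref{cor:collapse} handles the set $\{T>\sigma/25\}$. For the rest, use Proposition~\ref{prop:hardy}(a) with $M_j=A_j^{-1}+\sigma w_jw_j^\top$ for $j\ne i$, where $w_j$ is a unit normal to $\{\xi_l:l\ne i,j\}$. It suffices to check that $W\ge3/20$ when $T\le\sigma/25$ and $T_i\ge\sigma$.

Let $a\in\R^N$ be a unit vector with $\sum_la_l\xi_l=0$, and put $y_j=A^{-1}\xi_j$. The matrix $(\xi_l\cdot y_j)_{l,j}$ is the projection onto $a^\perp$. Consequently
\[
1+\xi_j^\top A_j^{-1}\xi_j=a_j^{-2},\qquad\sum_j|y_j|^2=T,\qquad|y_i|^2/a_i^2=T_i-T .
\]
The vector $v_j=y_j-(a_j/a_i)y_i$ is orthogonal to $\xi_l$ for $l\ne i,j$, and $v_j\cdot\xi_j=1$. Hence $(w_j\cdot\xi_j)^2=|v_j|^{-2}$.

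The indices $j$ with $|y_j|^2\le4Ta_j^2$ carry at least $3/4$ of $\sum_ja_j^2$, and they do not include $i$. For each of them,
\[
|v_j|\ge|a_j|\big(\sqrt{T_i-T}-2\sqrt T\big)\ge|a_j|\sqrt\sigma/2,
\]
so $1+\xi_j^\top M_j\xi_j\le5a_j^{-2}$. This gives $W\ge3/20$ and proves \eqref{eq:Ti}.

On $\{T_i<\sigma\}$ we have $|\nabla_iu|^2\le\sigma\Gamma_i(u)$ by \eqref{eq:CS}. Thus \eqref{eq:PI} gives
\[
\E\Var_iu\le K\sigma\,\E\Gamma_i(u)+\E[u^2\one_{\{T_i\ge\sigma\}}].
\]
Let $J$ consist of three indices with the smallest values of $\E\Var_iu$. By the Efron--Stein inequality, $\E\Var_Ju\le\frac3N\sum_i\E\Var_iu$. Taking $\sigma$ to be a large multiple of $N\Lambda^2/\delta^2$, we get
\begin{equation}\label{eq:VarJ}
\E\Var_Ju\le K\delta^{-2}\Lambda^2\D(u)+\delta\|u\|_2^2\qquad\text{for all }\delta\in(0,1).
\end{equation}
If $d=1$, then $J$ is the whole ensemble and \eqref{eq:mone} follows. Assume now that $d\ge2$.

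\subsubsection{The remaining particles}
Let $B=\sum_{i\notin J}\xi_i\xi_i^\top$, which has rank $n-2$, and let $U=\Tr B^+$. We claim that for $\tau\ge1$,
\begin{equation}\label{eq:frozen}
\E[u^2\one_{\{U\ge\tau\}}]\le K\,\E\Var_Ju+K\Lambda\D(u)+K(N/\tau)^{3/2}\|u\|_2^2 .
\end{equation}
It will be essential that the exponent $3/2$ exceeds $1$.

For $i\notin J$, put $B_i=B-\xi_i\xi_i^\top$, and let $P_i$ be the projection onto its three-dimensional kernel. The number $U$ is the trace of the inverse Gram matrix of $\{\xi_i\}_{i\notin J}$. Block inversion of that matrix gives
\begin{equation}\label{eq:gram}
U=\sum_{i\notin J}\frac1{|P_i\xi_i|^2},\qquad U=\Tr B_i^++\frac{1+\xi_i^\top B_i^+\xi_i}{|P_i\xi_i|^2} .
\end{equation}
The matrices $M_i=A_i^{-1}+\tau P_i$, $i\notin J$, satisfy case (b) of Proposition~\ref{prop:hardy}.

Fix the particles outside $J$, with $U\ge\tau$. By Lemma~\ref{lem:fresh} applied to $B_i$, and the second identity in \eqref{eq:gram}, we have
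\[
1+\xi_i^\top M_i\xi_i\le KU|P_i\xi_i|^2
\]
with $\PP_J$-probability at least $1/2$. The first identity then gives $\E_JW\ge2\alpha$ for some $\alpha>0$ depending only on $\kappa$. Since $W\le1$ by \eqref{eq:sum}, it follows that $\PP_J(W\ge\alpha)\ge\alpha$. Therefore
\[
\alpha(\E_Ju)^2\le2\Var_Ju+2\,\E_J[u^2\one_{\{W\ge\alpha\}}] .
\]
Integrate over $\{U\ge\tau\}$ and apply Proposition~\ref{prop:hardy}(b) to obtain \eqref{eq:frozen}.

\subsubsection{An averaged cutoff}
Let $\tau=LN$ with $L\ge1$. By Lemma~\ref{lem:fresh}, there is $K_1\ge1$ such that $\PP_J(T\le K_1\tau)\ge1/2$ whenever $U<\tau$. Define
\[
\chi=\varphi\Big(\frac T{K_1\tau}\Big),\qquad v=\frac{\E_J[\chi u]}{\max(\E_J\chi,1/2)},\qquad\tilde v=v\,\one_{\{\E_J\chi\ge1/2\}} .
\]
Then $\Gamma(\chi)\le K$, and $v$ is a bounded Lipschitz function of the $N-3$ particles outside $J$.

If $\E_J\chi\ge1/2$, then $|v-\E_Ju|\le2\E_J|u-\E_Ju|$. Otherwise $U\ge\tau$ and $|v|\le2\E_J|u|$. Hence
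\[
\|u-v\|_2^2+\|u-\tilde v\|_2^2\le K\mathcal R,\qquad\mathcal R:=\E\Var_Ju+\E[u^2\one_{\{U\ge\tau\}}].
\]
For $j\notin J$, almost everywhere,
\[
\nabla_jv=\frac{\E_J[\chi\nabla_ju+(u-\tilde v)\nabla_j\chi]}{\max(\E_J\chi,1/2)} .
\]
Put $z=1/\tau$. On the support of $\chi$ we have $T\le2K_1\tau$, so $B+z\preceq KA$. Jensen's inequality now gives
\[
\sum_{j\notin J}\E|\nabla_jv|_{B+z}^2\le K(\D(u)+\mathcal R).
\]

If $v\ne0$, then some position of the particles in $J$ has $T\le2K_1\tau$. By \eqref{eq:rank}, this forces $\Tr(B+z)^{-1}\le q\tau$, where $q=\lceil2K_1+3\rceil$. Apply Proposition~\ref{prop:bulk} to the $N-3$ particles, with parameters $q\tau$ and $q$. Together with \eqref{eq:frozen}, it yields
\begin{align*}
\|u\|_2^2&\le2\Var(v)+2\|u-v\|_2^2\le KL\Lambda^2(\D(u)+\mathcal R)\\
&\le KL\Lambda^2\big(\Lambda\D(u)+\E\Var_Ju\big)+KL^{-1/2}\Lambda^2\|u\|_2^2 .
\end{align*}
Take $L$ to be a large multiple of $\Lambda^4$. Then $\|u\|_2^2\le K\Lambda^6(\Lambda\D(u)+\E\Var_Ju)$. Finally, \eqref{eq:VarJ} with $\delta$ a small multiple of $\Lambda^{-6}$ proves \eqref{eq:mone}.

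\subsection{Proof of Theorem \ref{thm:lower}: conclusion}\label{ssec:finish}
We show that $N\lambda_N\ge N'\lambda_{N'}$ for $d+2\le N'\le N$. Let $I$ be a set of $N'$ indices. Since $\sum_{i\in I}\xi_i\xi_i^\top\preceq A$,
\[
N'\lambda_{N'}\,\E\Var_Iu\le\sum_{j\in I}\E\Gamma_j(u).
\]
Average over $I$. The right side becomes $(N'/N)\D(u)$. Each nonconstant term in the Hoeffding decomposition of $u$ involves a particle of $I$ with probability at least $N'/N$. So the average of $\E\Var_Iu$ is at least $(N'/N)\Var(u)$, which proves the comparison.

If $m\ge K\Lambda^4$, use \eqref{eq:large}. Otherwise $\log(eN)=\Lambda+\log m\le K\Lambda$. Then \eqref{eq:mone} and the comparison with $N'=d+2$ give $N\lambda_N\ge c\Lambda^{-20}\ge cm\Lambda^{-24}$.\qed

\subsection{Proof of Theorem \ref{thm:upper}}\label{ssec:upper}
The function $u=\sum_ix_{i,1}$ has $\mathcal E(u)=N-1$ and $\Var(u)=N$. Truncating it shows that $\lambda_N\le1$. We may therefore assume that $m/N$ is smaller than a constant depending on $\kappa$, and in particular that $m\le N/16$.

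For $z>0$, let $F_z=z(A+z)^{-1}$ and $\Theta_z=\Tr F_z$. We test \eqref{eq:gap} on the entries of $F_z$. With $G=(A+z)^{-1}$, inequality \eqref{eq:Gamma} gives $\Gamma((F_z)_{ab})\le4z^2(GAG)_{aa}(GAG)_{bb}$. These bounds sum to at most $4\Theta_z^2$, so
\begin{equation}\label{eq:ray}
N\lambda_N\big(\E\|F_z\|_F^2-\|\E F_z\|_F^2\big)\le4\,\E\Theta_z^2 .
\end{equation}

\textbf{The trace.} Put $h_j=\xi_j^\top(A_j+z)^{-1}\xi_j$ and $\Theta^j=z\Tr(A_j+z)^{-1}$. Then $\Theta_z\le\Theta^j\le\Theta_z+1$, and \eqref{eq:sum} reads $\sum_j(1+h_j)^{-1}=m+\Theta_z$. If $\Theta^j\ge4$, then $t_3((A_j+z)^{-1})\ge\Theta^j/(2z)$, and Lemma~\ref{lem:small} with $p=3$ gives $\E_j[1/h_j]\le Kz/\Theta^j$. Hence for every $z>0$,
\begin{equation}\label{eq:theta}
\E\Theta_z^2\le16+\sum_j\E\Big[\frac{\Theta^j\one_{\{\Theta^j\ge4\}}}{1+h_j}\Big]\le16+KNz .
\end{equation}
In the other direction, Jensen's inequality gives $(m+\E\Theta_z)(z+1+\E\Theta_z)\ge Nz$. Now fix $z=16m^2/N\le m$. Then $\E\Theta_z\ge2m$ and $\E\Theta_z^2\le Km^2$.

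\textbf{The Frobenius norm.} For $b\ge1$ we have $F_z\preceq(b+1)F_z^2+(2/b)F_{bz}$, as one sees by treating eigenvalues of $A$ below and above $bz$ separately. Taking traces and using \eqref{eq:theta},
\[
2m\le(b+1)\E\|F_z\|_F^2+Km/\sqrt b .
\]
A large constant $b$ gives $\E\|F_z\|_F^2\ge cm$.

\textbf{The mean.} Apply Lemma~\ref{lem:resolvent} with $B=0$, $k=N$, $q=\lceil\sqrt{mN}\rceil$ and $\tau=q/z$. Since $F_z\preceq I$,
\[
\|\E F_z\|\le\frac{Kq}N\log\Big(e+\frac Nq\Big)+\PP(\Theta_z>q)\le K\Lambda\sqrt{\frac mN} .
\]
Thus $\|\E F_z\|_F^2\le\|\E F_z\|\,\E\Theta_z\le\frac12\E\|F_z\|_F^2$ once $m/N$ is small. Substituting in \eqref{eq:ray} gives $N\lambda_N\le Km$.\qed

\section{Discussion}
For log-concave targets, the relaxation time of \eqref{eq:aldi} is $N/(N-d-1)$ up to logarithms of this same ratio. Once the ensemble is a fixed factor larger than the dimension, it attains, up to a constant, the gap of Langevin dynamics preconditioned by the true covariance. The KLS theorem enters only through \eqref{eq:PI}. Without it, all statements hold with constants depending on $\kappa$ and $C_P$.

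The natural sharp statement is $\lambda_N\ge cm/N$ for all log-concave targets, and we have not proved it. Proposition~\ref{prop:gauss} supports it. The exponent $24$ has not been optimized, but Proposition~\ref{prop:bulk} already loses a logarithm in the sum over $k$, so a further idea seems necessary.

Our results concern continuous time. We do not estimate the prefactor $B(X)$ in Corollary~\ref{cor:dyn}, nor the rates of the discretizations in \cite{TC}.

\appendix

\section{Quoted results}\label{app:quoted}
\textbf{KLS theorem} \cite[Thm.~1.1]{BKL}; see also \cite{BK}. There is a universal $K$ such that every log-concave probability density $\nu$ on $\R^d$ satisfies $\Var_\nu(g)\le K\|\operatorname{Cov}\nu\|\int|\nabla g|^2d\nu$ for all locally Lipschitz $g\in L^2(\nu)$.

\textbf{Localization lemma} \cite{LS,FG}. Let $\nu$ be a compactly supported log-concave probability measure, and let $f_1,f_2$ be continuous with $\int f_1\,d\nu\ge0$ and $\int f_2\,d\nu>0$. Then both inequalities also hold for some log-concave probability measure carried by a segment or a point.

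\textbf{Density bound} (standard; see \cite[Sec.~5]{LV}). In dimension at most $3$, a log-concave density with mean zero and identity covariance is at most $Ke^{-c|y|}$, with universal constants.

\section{Supporting proofs}
\subsection{Proof of Lemmas \ref{lem:small} and \ref{lem:fresh}}\label{app:small}
Under $\pi_0$, the second moment matrix of $\xi_1$ lies between $\kappa^{-1}I$ and $\kappa I$. After changing the measure and normalizing, it suffices to prove Lemma~\ref{lem:small} for a log-concave vector $\xi$, possibly degenerate, with $\E\xi\xi^\top=I$.

Let $\zeta\in\R^p$ be the coordinates of $\xi$ along $p\le3$ orthonormal vectors. Its mean $b$ has $|b|\le1$, and its covariance is $I-bb^\top$. Put $\sigma^2=1-|b|^2$. If $\sigma=0$, then $\zeta$ avoids the ball of radius $1/2$. Otherwise the density bound shows that on this ball the density of $\zeta$ is at most $K/\sigma$ if $|b|\le3/4$, and at most $K\sigma^{-1}e^{-c/(4\sigma)}$ if $|b|>3/4$. In both cases it is at most $K$.

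We use induction on $p$, the case $p=0$ being trivial. If $r^2>t_p/96$, the bound follows from that for $p-1$. Otherwise let $\gamma_1\ge\gamma_2\ge\cdots$ be the eigenvalues of $M$, with orthonormal eigenvectors $e_a$. For independent random signs $\epsilon_a$, put
\[
g_i=\sum_{a\equiv i\ (\mathrm{mod}\ p)}\epsilon_a\sqrt{\gamma_a}\,e_a,\qquad i=1,\dots,p .
\]
These vectors are orthogonal, $|g_i|^2\ge t_i/3$, and $\E_\epsilon\sum_i(g_i\cdot\xi)^2=\xi^\top M\xi$. By Markov's inequality in the signs,
\[
\PP(\xi^\top M\xi\le r^2)\le2\max_\epsilon\PP\big(|g_i\cdot\xi|\le\sqrt2\,r\text{ for all }i\big).
\]
The last event confines $\zeta=(g_i\cdot\xi/|g_i|)_i$ to a box with half-widths at most $r\sqrt{6/t_i}\le1/4$. This box lies in the ball of radius $1/2$, and Lemma~\ref{lem:small} follows.

For Lemma~\ref{lem:fresh}, let $j\le\operatorname{rank}P$. By Lemma~\ref{lem:small}, the distance from $P\xi_j$ to the span of the earlier $P\xi_i$ is at most $t$ with probability at most $Kt$. Also $\E|P\xi_j|^2\le3$. So with probability at least $3/4$, these vectors have determinant at least $c$ in absolute value and norms at most $K$, which implies $\sum_jP\xi_j\xi_j^\top P\succeq cP$. With probability at least $3/4$, we also have $\sum_j\xi_j^\top B^+\xi_j\le12\Tr B^+$.

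Suppose both events occur, and let $v\in\R^n$. Choose $y\in\R^3$ with $Pv=\sum_jy_jP\xi_j$ and $|y|^2\le K|Pv|^2$. Then $v'=v-\sum_jy_j\xi_j$ lies in the range of $B$. By Cauchy--Schwarz,
\[
v^\top\Big(B+\sum_j\xi_j\xi_j^\top\Big)^{-1}v\le|y|^2+v'^\top B^+v'\le2v^\top B^+v+(1+24\Tr B^+)|y|^2,
\]
which proves Lemma~\ref{lem:fresh}.\qed

\subsection{Distant convexity, and proof of Corollary \ref{cor:dyn}}\label{app:dyn}
Suppose that $\nabla^2f\succeq-LI$ for $|x|\le R$ and $\nabla^2f\succeq\mu I$ for $|x|>R$. Define $\omega$ by $\omega(0)=0$, $\omega'(r)=Lr$ for $r\le R$, and $\omega'(r)=(LR-\mu(r-R))_+$ for $r>R$. The Hessian of $\omega(|x|)$ equals $LI$ in the ball and is at least $-\mu I$ almost everywhere outside. So $f(x)+\omega(|x|)$ is convex. Since $0\le\omega\le\frac12LR^2(1+L/\mu)$, Assumption~\ref{ass} holds with the stated $\kappa$.

For the corollary, the generator of \eqref{eq:aldi} is $\Pi_*^{-1}\sum_i\nabla_i\cdot(\Pi_*C\nabla_i)$, which is locally uniformly elliptic on $\mathrm M$. Its minimal diffusion corresponds to the closure of $\mathcal E$ on $\mathcal C_c^\infty(\mathrm M)$. The function $\rho=\log(1+\|X\|_F^2)+|\log\det C|$ has compact sublevel sets in $\mathrm M$, and $\Gamma(\rho)$ is bounded. Hence the cutoffs $\varphi(\rho/k)$, with $\varphi$ as in Section~\ref{ssec:large}, increase to $1$ with energy tending to zero.

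It follows that the form is recurrent, hence conservative \cite[Sec.~1.6]{FOT}. By continuity of $P^t1$, there is no explosion from any point. The same cutoffs show that the domain of the form contains $\mathcal C_b^1$, so its spectral gap is $\lambda_N$. This gives the first bound. Local parabolic regularity gives $|P^1g(X)|\le B(X)\|g\|_2$ with $B$ finite. Applying this to $P^{t-1}g-\Pi_*g$ gives the second.\qed

\subsection{Proof of Proposition \ref{prop:gauss}}\label{app:gauss}
An orthogonal change of the particle index maps $X$ to independent standard Gaussians $y_0=\sqrt N\bar x$ and $Y\in\R^{(N-1)\times d}$. With $S=NC=Y^\top Y$, we have $\D=\D_0+\D_Y$, where
\[
\D_0(u)=\E[\nabla_{y_0}u^\top S\,\nabla_{y_0}u],\qquad\D_Y(u)=\E\|Z\|_F^2,\qquad Z=(\nabla_Yu)Y^\top .
\]
Let $\bar u$ be the average of $u$ under the left action of $SO(N-1)$ on $Y$. It is a function of $(y_0,S)$, and $\D_Y(\bar u)\le\D_Y(u)$. The derivatives of $u$ along the coordinate rotations are $Z_{ab}-Z_{ba}$, and the corresponding Laplacian on $SO(N-1)$ has gap $N-2$. Hence $\|u-\bar u\|_2^2\le2\D_Y(u)/(N-2)$.

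The Wishart matrix $S$ has potential $\frac12\Tr S-\frac{m-1}2\log\det S$, whose Hessian is $H\mapsto\frac{m-1}2\Tr(S^{-1}HS^{-1}H)$. The Brascamp--Lieb inequality \cite{BL} bounds a variance by the expected inverse Hessian form of the gradient. With $M=\partial_S\bar u$, it gives
\[
\E\Var_S\bar u\le\frac2{m-1}\E\Tr(SMSM)=\frac{\D_Y(\bar u)}{2(m-1)} .
\]
Finally, $\E S^{-1}=I/(m-1)$. So the Gaussian Poincar\'e inequality and Cauchy--Schwarz give $\Var(\E_Yu)\le\D_0(u)/(m-1)$. Adding the three bounds yields $\Var(u)\le3\D(u)/(m-1)$.\qed

\end{document}
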